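\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbf{M}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pol}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}

\title{Pseudo primitive idempotents and thin modules with arbitrary endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a distance-regular graph with diameter $D\geq 3$, Bose-Mesner algebra $\M$ and standard module $V$. Fix a vertex, with Terwilliger algebra $\T$ and dual idempotents $E^*_0,\ldots,E^*_D$. For a nonzero $v\in E^*_0V+\cdots+E^*_rV$ let $(\M;v)_j$ consist of the $P\in\M$ such that $Pv$ is supported on the last $j$ subconstituents. We prove that $v$ lies in a thin irreducible $\T$-module with endpoint $r$ if and only if $\dim(\M;v)_j\geq r+j$ for $0\leq j\leq\min\{r,D+1-r\}$. The case $r=1$ is a theorem of Terwilliger and Weng. In general none of the inequalities can be omitted, but if $\Gamma$ is $Q$-polynomial and $2r<D$ then the single inequality $\dim(\M;v)_r\geq 2r$ suffices. In the thin case we give an explicit basis for each $(\M;v)_j$. For $j\geq r$ it consists of pseudo primitive idempotents, possibly of higher order, attached to $\infty$ and to the roots of a polynomial of degree at most $2r$. We then drop the thin assumption and show that for every $v$, all but at most $2r$ of the spaces $(\M;v)_j$ $(r\leq j\leq D-r)$ have a basis of this kind. Apart from the $Q$-polynomial result, our theorems are proved for the Terwilliger algebra with respect to any nonempty set of vertices.
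\end{abstract}

\section{Introduction}\label{s:intro}

Let $\Gamma$ be a distance-regular graph with vertex set $X$, distance function $\partial$, diameter $D\geq3$, adjacency matrix $A$ and Bose-Mesner algebra $\M$ (the definitions are recalled in Section~\ref{s:prelim}). Terwilliger and Weng \cite{TW} found that the thin irreducible modules with endpoint $1$ for the Terwilliger algebra are detected by the dimension of a subspace of $\M$. In this paper we remove the restriction on the endpoint. We begin with some notation.

Put $V=\C^X$, with inner product $\langle u,u'\rangle=u^t\overline{u'}$. Fix a nonempty set $Y\subseteq X$ and let
\[
w=\max\{\partial(y,z)\mid y,z\in Y\}
\]
be its {\it width}. The case of main interest is $Y=\{x\}$, where $w=0$. For $0\leq i\leq D$ let $E^*_i$ be the orthogonal projection of $V$ onto the space of vectors supported on the vertices at distance $i$ from $Y$. The matrices $A,E^*_0,\ldots,E^*_D$ generate the {\it Terwilliger algebra} $\T$ with respect to $Y$ \cite{Suz,T1}. An irreducible $\T$-module $W\subseteq V$ is {\it thin} if $\dim E^*_iW\leq1$ for all $i$. Its {\it endpoint} is the least $i$ with $E^*_iW\neq0$, and its {\it diameter} is one less than the number of such $i$.

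For $v\in V$ and $0\leq j\leq D+1$ we define
\[
(\M;v)_j:=\{P\in\M\mid Pv\in E^*_{D-j+1}V+\cdots+E^*_DV\}.
\]
Thus $(\M;v)_0$ is the annihilator of $v$ in $\M$, and $(\M;v)_1$ is the space called $(\M;v)$ in \cite{TW}. The main theorem of \cite{TW} concerns $Y=\{x\}$ and a nonzero $v\in E^*_1V$ with $Jv=0$, where $J$ is the all ones matrix. It says that $v$ lies in a thin irreducible $\T$-module with endpoint $1$ if and only if $\dim(\M;v)_1\geq2$. Here is our main theorem.

\begin{thm}\label{t:main}
Let $0\leq r\leq D$ and let $v$ be a nonzero vector in $E^*_0V+\cdots+E^*_rV$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\dim(\M;v)_j\geq r+j$ for $0\leq j\leq\min\{r+w,\,D+1-r\}$.
\item[(ii)] $v$ lies in a thin irreducible $\T$-module with endpoint $r$.
\end{enumerate}
\end{thm}

Suppose for the moment that $Y=\{x\}$. Then (i) has at most $r+1$ inequalities, however large $D$ is. If $r=1$ and $Jv=0$ then the inequality for $j=0$ is automatic, and we recover \cite[Theorem 1.1]{TW}. For $r\geq2$ the additional spaces cannot be avoided. We show that the spaces $(\M;v)_0,\ldots,(\M;v)_{r-1}$ do not determine whether (ii) holds, so no condition on $(\M;v)_1$ alone can be equivalent to (ii). We also show that no value of $j$ can be omitted from (i).

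Our next goal is a basis for $(\M;v)_j$. Let $A_i=f_i(A)$ be the $i$th distance matrix of $\Gamma$, where $f_i\in\C[\lambda]$ has degree $i$, and let $k_i$ be its row sum. For $0\leq s\leq D$ define
\begin{equation}\label{e:ppi}
E^{(s)}(\theta)=\sum_{i=0}^D f_i^{(s)}(\theta)k_i^{-1}A_i\quad(\theta\in\C),
\qquad E^{(s)}(\infty)=A_{D-s},
\end{equation}
where $f_i^{(s)}$ is the $s$th derivative of $f_i$. We call $E^{(s)}(\theta)$ the {\it pseudo primitive idempotent of order $s$} for $\theta$. Up to a scalar, those of order $0$ are the pseudo primitive idempotents of \cite{TW}. Given a nonzero $g\in\C[\lambda]$ and an integer $n$ with $\deg g\leq n\leq D+1$, let $\B(g,n)$ be the following list of $n$ matrices:
\begin{align*}
&E^{(s)}(\theta)&&(\theta\text{ a root of $g$},\ \ 0\leq s<\text{the multiplicity of }\theta),\\
&E^{(s)}(\infty)&&(0\leq s<n-\deg g).
\end{align*}
For $v$ as in Theorem~\ref{t:main}, the {\it local polynomial} of $v$ is
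\[
\rho=\sum_{i=0}^D\langle A_iv,v\rangle k_i^{-1}f_i.
\]
It is nonzero and has degree at most $2r+w$. Let $\theta_0>\cdots>\theta_D$ be the eigenvalues of $A$, with primitive idempotents $E_0,\ldots,E_D$. We define a set $\Omega$, polynomials $\pi,\sigma$ and a matrix $E$ by
\begin{equation}\label{e:E}
\begin{gathered}
\Omega=\{h\mid\rho(\theta_h)=0\},\qquad
\pi=\prod_{h\in\Omega}(\lambda-\theta_h),\qquad \rho=\pi\sigma,\\
E=\sum_{h\notin\Omega}\frac{f_D(\theta_h)}{\sigma(\theta_h)}E_h.
\end{gathered}
\end{equation}

\begin{thm}\label{t:basis}
Suppose $v$ satisfies the conditions (i), (ii) of Theorem~\ref{t:main}. Let $W$ be the module in (ii) and let $d$ be its diameter. Then $Ev$ is a basis for $E^*_{r+d}W$, and the following hold for $0\leq j\leq D+1-r$.
\begin{enumerate}
\item[(i)] $\dim(\M;v)_j=\max\{D-d,\,r+j\}$.
\item[(ii)] If $r+j\geq\deg\rho$, and in particular if $j\geq r+w$, then $\B(\rho,r+j)$ is a basis for $(\M;v)_j$.
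\item[(iii)] In every case, the matrices $E_h$ $(h\in\Omega)$ together with the matrices $A^iE$ $(0\leq i<r+j+d-D)$ form a basis for $(\M;v)_j$.
\end{enumerate}
\end{thm}

For $Y=\{x\}$ and $r=j=1$, part (ii) is \cite[Theorem 1.2]{TW}; see Remark~\ref{r:TW}. Our third theorem shows that pseudo primitive idempotents continue to describe the spaces $(\M;v)_j$ when nothing is assumed about the module generated by $v$.

\begin{thm}\label{t:general}
Let $v$ be any nonzero vector in $E^*_0V+\cdots+E^*_rV$, where $2r+w\leq D$. For $r+w\leq j\leq D-r$ put $\delta_j=r+j-\dim(\M;v)_j$. The following hold for $j$ in this range.
\begin{enumerate}
\item[(i)] $2r+w\geq\delta_{r+w}\geq\delta_{r+w+1}\geq\cdots\geq\delta_{D-r}\geq0$.
\item[(ii)] $\dim E^*_{D-j}\M v\leq1+\delta_j$. Moreover $\delta_j=0$ if and only if $E^*_i\M v=0$ for $i<r$ and $\dim E^*_i\M v\leq1$ for $r\leq i\leq D-j$.
\item[(iii)] For all but at most $\delta_{r+w}$ values of $j$, there is a divisor $g_j$ of $\rho$ such that $\B(g_j,r+j-\delta_j)$ is a basis for $(\M;v)_j$.
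\end{enumerate}
\end{thm}

The bound on the number of exceptions in (iii) is attained. For $Q$-polynomial graphs, Theorem~\ref{t:general} lets us reduce Theorem~\ref{t:main} to one inequality.

\begin{thm}\label{t:Q}
Assume $\Gamma$ is $Q$-polynomial, $Y=\{x\}$ and $2r<D$. For a nonzero $v\in E^*_0V+\cdots+E^*_rV$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\dim(\M;v)_r\geq2r$.
\item[(ii)] $\dim(\M;v)_j\geq r+j$ for at least one $j$ with $r\leq j\leq D-r-1$.
\item[(iii)] $v$ lies in a thin irreducible $\T$-module with endpoint $r$.
\end{enumerate}
When these hold, $(\M;v)_r$ has dimension exactly $2r$ and basis $\B(\rho,2r)$.
\end{thm}

Without the $Q$-polynomial assumption this fails already for $r=2$.

We comment on earlier work. Thin modules with endpoint $1$ are studied in \cite{GT,Tone,Tineq,TW} and surveyed in \cite[Section 6.2]{DKT}. MacLean and Terwilliger \cite{MT} describe those with endpoint $2$ when $\Gamma$ is bipartite. The work closest to ours is that of Suzuki \cite{Suz}. He introduced the algebra $\T$ for a set $Y$, viewed modules of any endpoint as modules of endpoint $0$ for a suitable set, and determined when these are thin. The polynomial $\rho$ is his, up to normalization. So is the principle that $\M v$ is thin when its dimension is as small as possible, which for endpoint $1$ is due to Go and Terwilliger \cite{GT}. The idea of testing only the farthest subconstituent occurs in the characterization of completely regular codes by Fiol and Garriga \cite{FG} (see also \cite{CFFG}) and in the characterization of Leonard pairs by Nomura and Terwilliger \cite{NTsplit}. Our matrix $E$ plays the role of their switching element \cite{NTswitch}. Section~\ref{s:mod} adapts these known ideas, and we do not claim that a test for thinness at every endpoint is new in itself. What is new, as far as we know, is the criterion by a short fixed list of dimensions together with its sharpness, the bases in Theorem~\ref{t:basis}, and Theorems~\ref{t:general} and~\ref{t:Q}.

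Sections~\ref{s:prelim}--\ref{s:mod} contain background and lemmas on $\T$-modules, leading to the proof of Theorem~\ref{t:main} in Section~\ref{s:main}. Section~\ref{s:ppi} treats the pseudo primitive idempotents of higher order and Section~\ref{s:local} treats the local polynomial. Theorems~\ref{t:basis}--\ref{t:Q} are proved in Sections~\ref{s:basis}--\ref{s:Q}. Section~\ref{s:ex} contains the examples behind our claims of sharpness.

\section{Preliminaries}\label{s:prelim}

We collect some standard facts; proofs can be found in \cite{BI,BCN}. A finite connected simple graph $\Gamma$ with diameter $D$ is {\it distance-regular} if there are integers $c_i,a_i,b_i$ $(0\leq i\leq D)$ such that whenever $\partial(y,z)=i$, the vertex $z$ has $c_i,a_i,b_i$ neighbors at distance $i-1,i,i+1$ from $y$, respectively. Throughout, $\Gamma$ is distance-regular with $D\geq3$ and valency $k=b_0$.

The {\it distance matrix} $A_i$ has $yz$ entry $1$ if $\partial(y,z)=i$ and $0$ otherwise, and $A=A_1$. We have
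\begin{equation}\label{e:rec}
AA_i=b_{i-1}A_{i-1}+a_iA_i+c_{i+1}A_{i+1}\qquad(0\leq i\leq D),
\end{equation}
where the terms involving $A_{-1}$ and $A_{D+1}$ are omitted. Since $b_{i-1}c_i\neq0$ for $1\leq i\leq D$, there are real polynomials $f_i$ of degree $i$ with $A_i=f_i(A)$. The {\it Bose-Mesner algebra} $\M$ is the algebra generated by $A$. One basis for $\M$ is $A_0,\ldots,A_D$. Another is $E_0,\ldots,E_D$, where $E_h$ is the orthogonal projection onto the eigenspace of $A$ for $\theta_h$.

Let $\Pol_n$ be the space of polynomials in $\C[\lambda]$ with degree at most $n$, and put $\Pol_{-1}=0$. We use the bilinear pairing
\[
(P,f)=|X|^{-1}\operatorname{tr}\bigl(Pf(A)\bigr)\qquad(P\in\M,\ f\in\C[\lambda]).
\]
It satisfies $(AP,f)=(P,\lambda f)$ and
\begin{equation}\label{e:dual}
(A_i,f_h)=\begin{cases}k_i&\text{if }i=h,\\0&\text{if }i\neq h\end{cases}
\qquad(0\leq i,h\leq D).
\end{equation}
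Hence it is nondegenerate on $\M\times\Pol_D$. For a subspace $S\subseteq\Pol_D$ we write $S^\perp=\{P\in\M\mid(P,f)=0\text{ for all }f\in S\}$. This space has dimension $D+1-\dim S$, and it determines $S$.

\section{The Terwilliger algebra}\label{s:T}

Let $Y$, $w$, $E^*_i$ and $\T$ be as in Section~\ref{s:intro}. Some of the $E^*_i$ may be zero. Put
\[
F_i=E^*_0+E^*_1+\cdots+E^*_i,
\]
with $F_i=0$ for $i<0$ and $F_i=I$ for $i\geq D$. Each $F_i$ is an orthogonal projection, and $\T$ is generated by $A$ and the $F_i$.

From now on we fix an integer $r$ $(0\leq r\leq D)$ and a nonzero $v\in F_rV$, and we abbreviate
\[
t=r+w,\qquad d=\dim\M v-1.
\]
We will see in Proposition~\ref{p:thin} that this agrees with the meaning of $d$ in Theorem~\ref{t:basis}. The space $(\M;v)_j$ is the kernel of the map $P\mapsto F_{D-j}Pv$, so
\begin{equation}\label{e:dim}
\dim(\M;v)_j=D+1-\dim F_{D-j}\M v.
\end{equation}

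\begin{lem}\label{l:supp}
The following hold for all integers $i$.
\begin{enumerate}
\item[(i)] $AF_i=F_{i+1}AF_i$ and $F_iA=F_iAF_{i+1}$.
\item[(ii)] $F_iA_hv=0$ whenever $0\leq h\leq D$ and $h>i+t$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The distances from two adjacent vertices to $Y$ differ by at most $1$.

(ii) If $\partial(y,Y)\leq i$ and $\partial(z,Y)\leq r$ then $\partial(y,z)\leq i+w+r$.
\end{proof}

\section{The modules of the Terwilliger algebra}\label{s:mod}

A {\it $\T$-module} is a $\T$-invariant subspace of $V$. It is {\it irreducible} if it is minimal among the nonzero $\T$-modules. The generators of $\T$ are Hermitean, so the orthogonal complement of a $\T$-module is again a $\T$-module.

\begin{lem}\label{l:irr}
Suppose $\M v$ is a $\T$-module and $F_r\M v=\C v$. Then $\M v$ is irreducible.
\end{lem}
\begin{proof}
Let $U\subseteq\M v$ be a $\T$-module, with orthogonal complement $U'$ in $\M v$. Then $\C v=F_rU+F_rU'$, so $v$ lies in $U$ or in $U'$. Accordingly $U=\M v$ or $U=0$.
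\end{proof}

For $n\geq0$ let $K_n$ be the span of $v,Av,\ldots,A^nv$, and put $K_{-1}=0$. Then $\dim K_n=n+1$ for $-1\leq n\leq d$, and $K_n=\M v$ for $n\geq d$. By Lemma~\ref{l:supp}(i) we have $K_n\subseteq F_{r+n}V$, and therefore
\begin{equation}\label{e:K}
K_n\subseteq F_{r+n}\M v.
\end{equation}

\begin{defn}
An integer $n$ $(-1\leq n\leq d)$ is called {\it exact} whenever equality holds in (\ref{e:K}), or equivalently $\dim F_{r+n}\M v\leq n+1$.
\end{defn}

Note that $d$ is always exact.

\begin{lem}\label{l:down}
Suppose $0\leq n\leq d-1$ and $n$ is exact. Then $n-1$ is exact.
\end{lem}
\begin{proof}
Let $Z$ be the orthogonal complement of $K_n$ in $\M v$, so $\dim Z=d-n$. For $u\in Z$ we have $F_{r+n}u\in K_n$, whence $\|F_{r+n}u\|^2=\langle u,F_{r+n}u\rangle=0$. By Lemma~\ref{l:supp}(i), $F_{r+n-1}$ vanishes on $Z+AZ$. If $Z$ were $A$-invariant then so would be $K_n$; this would force $K_n=\M v$, contrary to $n<d$. Hence $Z+AZ$ is a subspace of $\M v$ with dimension at least $d-n+1$. It follows that $\dim F_{r+n-1}\M v\leq n$.
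\end{proof}

\begin{lem}\label{l:min}
We have $d\geq D-r-t$. If equality holds then $d-1$ is exact.
\end{lem}
\begin{proof}
If $A_Dv=0$ then (\ref{e:rec}) gives $A_iv=0$ for $i=D-1,\ldots,0$ in turn, which is absurd. So $A_Dv$ is a nonzero vector in $\M v=K_d\subseteq F_{r+d}V$. By Lemma~\ref{l:supp}(ii) we have $F_iA_Dv=0$ for $i<D-t$. Therefore $r+d\geq D-t$. In the case of equality $F_{r+d-1}$ sends $A_Dv$ to $0$, so $\dim F_{r+d-1}\M v\leq d$.
\end{proof}

\begin{prop}\label{p:thin}
The vector $v$ lies in a thin irreducible $\T$-module $W$ with endpoint $r$ if and only if $d-1$ is exact. In this case $W=\M v$, the diameter of $W$ is $d$, and $F_{r+n}W=K_n$ for all $n\geq-1$.
\end{prop}
\begin{proof}
Suppose $d-1$ is exact. By Lemma~\ref{l:down} each of $-1,0,\ldots,d$ is exact. So $F_i\M v=0$ for $i<r$, and $F_{r+n}\M v=K_n$ for $n\geq0$. In particular $\M v$ is invariant under every $F_i$, so it is a $\T$-module. It is irreducible by Lemma~\ref{l:irr}. The dimension of $E^*_i\M v$ is $\dim F_i\M v-\dim F_{i-1}\M v$, which is $1$ for $r\leq i\leq r+d$ and $0$ otherwise. Thus $\M v$ is thin with endpoint $r$ and diameter $d$.

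Conversely, suppose $v$ lies in a thin irreducible $\T$-module $W$ with endpoint $r$. Then $\dim F_{r+d-1}\M v\leq\dim F_{r+d-1}W\leq d$, so $d-1$ is exact. By the first part $\M v$ is a nonzero $\T$-module contained in $W$, so it equals $W$.
\end{proof}

\section{The proof of Theorem~\ref{t:main}}\label{s:main}

\begin{proof}
((i) $\Longrightarrow$ (ii)) By Proposition~\ref{p:thin} it is enough to show that $d-1$ is exact. In view of Lemma~\ref{l:min} we may assume $d>D-r-t$. By (\ref{e:dim}) the inequality for $j=0$ reads $D-d\geq r$. Therefore the integer $j=D+1-r-d$ satisfies $1\leq j\leq\min\{t,D+1-r\}$. For this $j$, condition (i) and (\ref{e:dim}) give
\[
\dim F_{r+d-1}\M v=D+1-\dim(\M;v)_j\leq D+1-r-j=d.
\]
So $d-1$ is exact.

((ii) $\Longrightarrow$ (i)) Let $W$ be the module in (ii). For $0\leq j\leq D+1-r$ we have $\dim F_{D-j}\M v\leq\dim F_{D-j}W\leq D+1-r-j$. Now apply (\ref{e:dim}).
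\end{proof}

\section{Pseudo primitive idempotents of higher order}\label{s:ppi}

Under our pairing the matrices (\ref{e:ppi}) evaluate derivatives:
\begin{equation}\label{e:eval}
(E^{(s)}(\theta),f)=f^{(s)}(\theta)\qquad(\theta\in\C,\ f\in\Pol_D).
\end{equation}
Indeed, this holds for $f=f_0,\ldots,f_D$ by (\ref{e:dual}). In other words $E^{(0)}(\theta)$ is the Christoffel-Darboux kernel of the $f_i$. The next lemma is in the spirit of Christoffel's formula for orthogonal polynomials \cite[Section 2.5]{Sz}.

\begin{lem}\label{l:B}
Let $0\neq g\in\C[\lambda]$ and $\deg g\leq n\leq D+1$. Then $\B(g,n)$ is a basis for $(g\Pol_{D-n})^\perp$.
\end{lem}
\begin{proof}
Let $f\in\Pol_D$. By (\ref{e:eval}), $f$ pairs to zero with the members of $\B(g,n)$ attached to the roots of $g$ if and only if $g$ divides $f$. By (\ref{e:dual}), $f$ pairs to zero with the members attached to $\infty$ if and only if $f\in\Pol_{D-n+\deg g}$. Both happen precisely when $f\in g\Pol_{D-n}$. So $\B(g,n)$ spans $(g\Pol_{D-n})^\perp$. This space has dimension $n$, which is the length of the list.
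\end{proof}

To apply Lemma~\ref{l:B} we must recognize the spaces $g\Pol_m$. The following fact is classical; it is the two-variable case of results of Macaulay \cite{Mac} and Gotzmann \cite{Got} on Hilbert functions. We include a proof.

\begin{lem}\label{l:growth}
Let $S$ be a subspace of $\C[\lambda]$ with dimension $m+1$, where $m\geq0$. Then $\dim(S+\lambda S)\geq m+2$. If equality holds then $S=g\Pol_m$ for some nonzero $g\in\C[\lambda]$.
\end{lem}
\begin{proof}
An element of $S$ with maximal degree shows $\lambda S\not\subseteq S$, and the inequality follows. We treat equality by induction on $m$, the case $m=0$ being clear. Let $m\geq1$ and put $S'=\{f\in S\mid\lambda f\in S\}$. The space $\lambda S'=S\cap\lambda S$ has dimension $2(m+1)-(m+2)=m$, so $\dim S'=m$. Since $S'+\lambda S'\subseteq S$, the inequality applied to $S'$ gives $S'+\lambda S'=S$. By induction $S'=g\Pol_{m-1}$, and so $S=g\Pol_m$.
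\end{proof}

\section{The local polynomial}\label{s:local}

\begin{defn}
For $u\in V$ and $0\leq j\leq D+1$ define
\[
\rho_u=\sum_{i=0}^D\langle A_iv,u\rangle k_i^{-1}f_i,
\qquad S_j=\{\rho_u\mid u\in F_{D-j}V\}.
\]
\end{defn}

The map $u\mapsto\rho_u$ is conjugate linear, so $S_j$ is a subspace of $\Pol_D$. The local polynomial is $\rho=\rho_v$.

\begin{lem}\label{l:rho}
The following hold for $u\in V$.
\begin{enumerate}
\item[(i)] $(P,\rho_u)=\langle Pv,u\rangle$ for all $P\in\M$. Consequently $(\M;v)_j=S_j^\perp$.
\item[(ii)] If $i\geq0$ and $u\in F_iV$ then $\rho_u\in\Pol_{i+t}$.
\item[(iii)] If $\rho_u\in\Pol_{D-1}$ then $\rho_{Au}=\lambda\rho_u$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For $P=A_i$ the equation follows from (\ref{e:dual}), and it extends by linearity. For the last assertion note that $P\in(\M;v)_j$ if and only if $Pv$ is orthogonal to $F_{D-j}V$.

(ii) By Lemma~\ref{l:supp}(ii), $\langle A_hv,u\rangle=0$ for $h>i+t$.

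(iii) For $P\in\M$ we have
\[
(P,\lambda\rho_u)=(AP,\rho_u)=\langle APv,u\rangle=\langle Pv,Au\rangle=(P,\rho_{Au}).
\]
Both $\lambda\rho_u$ and $\rho_{Au}$ lie in $\Pol_D$, so they are equal.
\end{proof}

\begin{lem}[cf.\ \cite{Suz}]\label{l:roots}
The polynomial $\rho$ is nonzero and has degree at most $2r+w$. Moreover $\Omega=\{h\mid E_hv=0\}$ and $|\Omega|=D-d$.
\end{lem}
\begin{proof}
We have $(I,\rho)=\|v\|^2\neq0$, and the degree bound is Lemma~\ref{l:rho}(ii) with $i=r$. Next, $\|E_hv\|^2=(E_h,\rho)=|X|^{-1}\rho(\theta_h)\operatorname{tr}E_h$, which gives the description of $\Omega$. The nonzero vectors $E_hv$ form a basis for $\M v$, so $D+1-|\Omega|=d+1$.
\end{proof}

\section{The proof of Theorem~\ref{t:basis}}\label{s:basis}

\begin{proof}
Put $n=D-r-j$, so $n\geq-1$. By Proposition~\ref{p:thin} we have $W=\M v$ and $F_{D-j}W=K_n$.

(i) The dimension of $K_n$ is $\min\{d,n\}+1$. The result follows from (\ref{e:dim}).

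(ii) A vector $u\in W$ satisfies $F_{D-j}u=0$ if and only if it is orthogonal to $F_{D-j}W=K_n$. By Lemma~\ref{l:rho}(i), for $P\in\M$ and $m\geq0$,
\begin{equation}\label{e:mom}
\langle Pv,A^mv\rangle=\langle A^mPv,v\rangle=(A^mP,\rho)=(P,\lambda^m\rho).
\end{equation}
Therefore
\begin{equation}\label{e:ann}
(\M;v)_j=\{P\in\M\mid(P,\lambda^m\rho)=0\text{ for }0\leq m\leq n\}.
\end{equation}
If $\deg\rho\leq r+j$ then $\rho\Pol_n\subseteq\Pol_D$, and (\ref{e:ann}) says $(\M;v)_j=(\rho\Pol_n)^\perp$. Now apply Lemma~\ref{l:B}.

(iii) Comparing the coefficients of each $E_h$, we find from (\ref{e:E}) that $E\rho(A)=A_D\pi(A)$. So for $i,m\geq0$,
\[
\langle A^iEv,A^mv\rangle=(A^iE,\lambda^m\rho)=(A_D,\lambda^{i+m}\pi).
\]
The degree of $\pi$ is $D-d$ by Lemma~\ref{l:roots}. By (\ref{e:dual}) the displayed scalar is zero when $i+m<d$ and nonzero when $i+m=d$. This has three consequences. First, $Ev$ is a nonzero vector of $W$ orthogonal to $K_{d-1}=F_{r+d-1}W$, so it is a basis for $E^*_{r+d}W$. Second, by (\ref{e:ann}) we have $A^iE\in(\M;v)_j$ for $0\leq i<d-n=r+j+d-D$. Third, the vectors $A^iEv$ $(0\leq i\leq d)$ are linearly independent.

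The matrices $E_h$ $(h\in\Omega)$ are linearly independent and send $v$ to $0$. Hence the matrices listed in (iii) are linearly independent elements of $(\M;v)_j$. There are $D-d+\max\{0,d-n\}$ of them, and this is the dimension found in (i).
\end{proof}

\begin{remark}\label{r:TW}
In Theorem~\ref{t:basis} take $Y=\{x\}$, $r=1$ and $\|v\|=1$. Then $\eta=\langle Av,v\rangle$ is the local eigenvalue of $W$ in the sense of \cite{TW}. Since $Jv=0$ we have $\langle A_2v,v\rangle=-1-\eta$. Using $f_2/k_2=(\lambda^2-a_1\lambda-k)/(kb_1)$ we obtain
\[
kb_1\rho=(k-\lambda)\bigl((1+\eta)(1+\lambda)+b_1\bigr).
\]
Put $\widetilde\eta=-1-b_1/(1+\eta)$, read as $\infty$ if $\eta=-1$. By \cite[Proposition 7.2]{TW} we have $\widetilde\eta\neq k$. So $\B(\rho,2)$ consists of $E^{(0)}(k)=J$ and $E^{(0)}(\widetilde\eta)$. This is the basis in \cite[Theorem 1.2]{TW}.
\end{remark}

\section{The proof of Theorem~\ref{t:general}}\label{s:general}

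\begin{proof}
Let $t\leq j\leq D-r$ and put $n=D-r-j$. By Lemma~\ref{l:min} we have $0\leq n\leq D-r-t\leq d$. By (\ref{e:dim}) and Lemma~\ref{l:rho}(i),
\begin{equation}\label{e:Sdim}
\dim S_j=\dim F_{r+n}\M v=n+1+\delta_j.
\end{equation}
Since $n+\deg\rho\leq D$, repeated use of Lemma~\ref{l:rho}(iii) gives $\rho_{A^mv}=\lambda^m\rho$ for $0\leq m\leq n$. As $K_n\subseteq F_{D-j}V$ we get
\begin{equation}\label{e:Sin}
\rho\Pol_n\subseteq S_j.
\end{equation}
If $j>t$ then $S_j\subseteq\Pol_{D-1}$ by Lemma~\ref{l:rho}(ii). So Lemma~\ref{l:rho}(iii) and Lemma~\ref{l:supp}(i) give
\begin{equation}\label{e:ideal}
S_j+\lambda S_j\subseteq S_{j-1}\qquad(t<j\leq D-r).
\end{equation}

(i) By definition $\delta_t\leq r+t=2r+w$. By (\ref{e:Sdim}) and (\ref{e:Sin}) we have $\delta_j\geq0$. For $j>t$, Lemma~\ref{l:growth} and (\ref{e:ideal}) give $\dim S_{j-1}\geq\dim S_j+1$. By (\ref{e:Sdim}) this means $\delta_{j-1}\geq\delta_j$.

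(ii) The matrix $E^*_{r+n}$ maps $F_{r+n}\M v$ onto $E^*_{r+n}\M v$, and it vanishes on the $n$-dimensional subspace $K_{n-1}$. By (\ref{e:Sdim}) the image has dimension at most $1+\delta_j$.

Suppose $\delta_j=0$. Then $n$ is exact. We claim that $n-1$ is exact. For $n<d$ this is Lemma~\ref{l:down}. For $n=d$ we have $d=D-r-t$, and Lemma~\ref{l:min} applies. By Lemma~\ref{l:down} we now see that
\begin{equation}\label{e:allexact}
\delta_j=0\quad\Longrightarrow\quad\text{each of }-1,0,\ldots,D-r-j\text{ is exact}.
\end{equation}
So $E^*_i\M v=0$ for $i<r$. For $0\leq m\leq n$ the space $E^*_{r+m}\M v=E^*_{r+m}K_m$ is spanned by $E^*_{r+m}A^mv$. Conversely, if the spaces $E^*_i\M v$ are as stated then $\dim F_{r+n}\M v\leq n+1$, so $\delta_j=0$ by (\ref{e:Sdim}) and (i).

(iii) Call $j$ {\it ordinary} if $S_j=g\Pol_m$ for some nonzero polynomial $g$ and some $m$, and {\it exceptional} otherwise. Suppose $j$ is ordinary. Then $g$ divides $\rho$ by (\ref{e:Sin}), and $D-m=r+j-\delta_j$ by (\ref{e:Sdim}). Also $\deg g\leq D-m$ since $S_j\subseteq\Pol_D$. By Lemma~\ref{l:B} the list $\B(g,r+j-\delta_j)$ is a basis for $S_j^\perp=(\M;v)_j$.

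It remains to count the exceptional $j$. If $\delta_j=0$ then equality holds in (\ref{e:Sin}), so $j$ is ordinary. Suppose $j>t$ and $\delta_{j-1}=\delta_j$. Then $\dim S_{j-1}=\dim S_j+1$. By (\ref{e:ideal}) and Lemma~\ref{l:growth} we get $S_j=g\Pol_m$ and $S_{j-1}=S_j+\lambda S_j=g\Pol_{m+1}$. So both $j$ and $j-1$ are ordinary. In view of (i), for an exceptional $j$ the value $\delta_j$ lies in $\{1,\ldots,\delta_t\}$ and occurs only once in the sequence $\delta_t,\ldots,\delta_{D-r}$. Hence at most $\delta_t$ values of $j$ are exceptional.
\end{proof}

\begin{remark}
Take $Y=\{x\}$ and let $v$ be any nonzero vector in $E^*_0V+E^*_1V$ with $\dim(\M;v)_1\geq2$. Then $\delta_1=0$, so $E^*_0\M v=0$. This forces $v\in E^*_1V$ and $Jv=0$. Thus for vectors supported on $x$ and its neighbors, these two hypotheses of \cite[Theorem 1.1]{TW} follow from the dimension condition.
\end{remark}

\section{The proof of Theorem~\ref{t:Q}}\label{s:Q}

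Assume $\Gamma$ is $Q$-polynomial and $Y=\{x\}$. We use the following facts about the dual adjacency matrix $A^*$ with respect to $x$. By \cite[Section 3]{T1} we have $A^*=\sum_{i=0}^D\theta^*_iE^*_i$, where the $\theta^*_i$ are real and mutually distinct; in particular $A,A^*$ generate $\T$. Moreover, if $E'_0,\ldots,E'_D$ is the $Q$-polynomial ordering of the primitive idempotents, then $E'_iA^*E'_h=0$ for $|i-h|>1$. By \cite[Lemma 5.4]{T3} there are scalars $\beta,\gamma,\varrho$ such that $A$ commutes with
\[
A^2A^*-\beta AA^*A+A^*A^2-\gamma(AA^*+A^*A)-\varrho A^*.
\]
Expanding the commutator we find
\begin{equation}\label{e:TD}
A^*A^3\in\M A^*+\M A^*A+\M A^*A^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:Q}]
Theorem~\ref{t:main} gives (iii) $\Longrightarrow$ (i), and (i) $\Longrightarrow$ (ii) since $r\leq D-r-1$. The final assertion follows from Theorem~\ref{t:basis}(ii).

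((ii) $\Longrightarrow$ (iii)) By Theorem~\ref{t:general}(i) we have $\delta_j=0$ for some $j\leq D-r-1$. By (\ref{e:allexact}) each of $-1,0,1$ is exact. Let $u\in K_2$. For $i\leq r+1$ we have $F_iu\in K_1$ by exactness, and for $i\geq r+2$ we have $F_iu=u$. Since $A^*$ is a linear combination of the $F_i$, we get $A^*u\in\M v$. So $A^*A^mv\in\M v$ for $m=0,1,2$. Applying (\ref{e:TD}) to $A^{m-3}v$ and using induction, we obtain $A^*A^mv\in\M v$ for all $m\geq0$. Hence $\M v$ is a $\T$-module. Since $-1$ and $0$ are exact, it is irreducible by Lemma~\ref{l:irr} and has endpoint $r$.

Normalize the nonzero vectors among $E'_0v,\ldots,E'_Dv$ to get an orthonormal basis for $\M v$. In this basis $A$ is diagonal, and $A^*$ is Hermitean and tridiagonal. No subdiagonal entry of the latter matrix is zero, since otherwise an initial segment of the basis would span a proper nonzero submodule. Therefore each eigenspace of $A^*$ on $\M v$ has dimension $1$. These eigenspaces are the nonzero spaces $E^*_i\M v$, so $\M v$ is thin.
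\end{proof}

\section{Examples}\label{s:ex}

In this section $Y=\{x\}$. For a vertex $y$ we write $\hat y$ for its characteristic vector.

The first two examples live in the Hamming graph $H(D,3)$. Here $X=\{0,1,2\}^D$, $x$ is the zero word, $V=(\C^3)^{\otimes D}$ and $\theta_h=2D-3h$. Put
\[
\xi=\hat1-\hat2,\qquad\zeta=\hat0\otimes(\hat1+\hat2)-(\hat1+\hat2)\otimes\hat0.
\]
These are eigenvectors of $H(1,3)$ and $H(2,3)$ with eigenvalues $-1$ and $1$, and both are supported on words of weight $1$. For $0\leq l\leq\min\{r,D-r\}$ define
\[
v_l=\zeta^{\otimes l}\otimes\xi^{\otimes(r-l)}\otimes\hat0^{\otimes(D-r-l)}\in E^*_rV.
\]
Then $\M v_l$ is spanned by the vectors $\zeta^{\otimes l}\otimes\xi^{\otimes(r-l)}\otimes u$, where $u$ is the characteristic vector of a sphere about the zero word in $H(D-r-l,3)$. So $\M v_l$ is a thin irreducible $\T$-module with endpoint $r$ and diameter $D-r-l$, on which $A$ has the eigenvalues $\theta_r,\ldots,\theta_{D-l}$. For $l<l'$ the modules $\M v_l$ and $\M v_{l'}$ are orthogonal, as one sees in tensor factor number $2l+1$. Hence
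\begin{equation}\label{e:cap}
(\M;v_l+v_{l'})_j=(\M;v_l)_j\cap(\M;v_{l'})_j.
\end{equation}
The vector $v_l+v_{l'}$ lies in no irreducible $\T$-module. Indeed such a module would project isomorphically onto both $\M v_l$ and $\M v_{l'}$, and these have different dimensions.

\begin{example}
We show that the values $1\leq j\leq r$ are all needed in Theorem~\ref{t:main}(i). Let $r\geq2$, $1\leq l\leq r$, $D\geq r+l$ and $v=v_{l-1}+v_l$. For $j<l$, Theorem~\ref{t:basis}(i) shows that $(\M;v_{l-1})_j$ is the annihilator of $v_{l-1}$. This space also annihilates $v_l$, by the above list of eigenvalues. So (\ref{e:cap}) gives
\[
(\M;v)_j=(\M;v_{l-1})_j\qquad(0\leq j<l).
\]
The vector $v_{l-1}$ satisfies Theorem~\ref{t:main}(ii) and $v$ does not. Taking $l=r$ we see that for every $D\geq2r$, the spaces $(\M;v)_0,\ldots,(\M;v)_{r-1}$ do not determine whether (ii) holds.

Now take any $l$ as above and $D=r+l$. The inequality for $j=l+1=D+1-r$ holds since $F_{r-1}\M v=0$. So $v$ satisfies every inequality of Theorem~\ref{t:main}(i) except the one for $j=l$.
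\end{example}

\begin{example}
We show that the bound in Theorem~\ref{t:general}(iii) is attained. Let $r\geq2$, $D=3r-2$ and $v=v_0+v_r$. The support of $v_l$ has width at most $r+l$, so the local polynomial of $v_l$ has degree at most $r+l$. By Lemma~\ref{l:roots} its roots are exactly the $r+l$ eigenvalues of $\Gamma$ other than $\theta_r,\ldots,\theta_{D-l}$. So the local polynomials of $v_0$ and $v_r$ have the form $g$ and $gp$, with $\deg g=\deg p=r$.

Let $r\leq j\leq D-r$ and $n=D-r-j$, so $0\leq n\leq r-2$. By (\ref{e:cap}) and (\ref{e:ann}) we have $S_j=g\Pol_n+gp\Pol_n$. This space has dimension $2n+2$, so $\delta_j=n+1$. It contains polynomials of degrees $r$ and $2r$ but none of degree $2r-1$, so $j$ is exceptional. By Lemma~\ref{l:B} no list $\B(g',m)$ is a basis for $(\M;v)_j$. The number of these $j$ is $r-1=\delta_r$.
\end{example}

For the last two examples let $\Gamma$ be the collinearity graph of a generalized $2D$-gon with three points on each line \cite[Section 6.5]{BCN}. The incidence graph has diameter $2D$ and girth $4D$, and each point has a unique nearest point on each line. Take $r=2$. Consider a line $L=\{p,y,z\}$ with $\partial(x,p)=1$ and $\partial(x,y)=\partial(x,z)=2$, and put
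\[
v_L=\hat y-\hat z,\qquad u_h=(A_0+A_1+\cdots+A_h)v_L.
\]
The vector $u_h$ has entry $1$ (resp.\ $-1$) at the points at distance $h$ from $L$ whose nearest point on $L$ is $y$ (resp.\ $z$), and entry $0$ elsewhere. Thus $u_D=0$, while $u_0,\ldots,u_{D-1}$ are nonzero with disjoint supports and form a basis for $\M v_L$. By the girth, $u_h\in E^*_{h+2}V$ for $h\leq D-2$. The support of $u_{D-1}$ is at distance $D$ from $p$, so $F_{D-2}u_{D-1}=0$.

\begin{example}
We show that Theorem~\ref{t:Q} needs the $Q$-polynomial assumption. Take a generalized dodecagon of order $(2,1)$, so $D=6$, and let $v=v_L$. Then $F_4\M v$ has basis $u_0,u_1,u_2$, so $\dim(\M;v)_2=4=2r$. However $\dim(\M;v)_0=1<r$, so $v$ lies in no thin irreducible $\T$-module with endpoint $2$.
\end{example}

\begin{example}
We show that $j=0$ is needed in Theorem~\ref{t:main}(i). Take a generalized hexagon of order $(2,2)$. Here $D=3$, $(k_0,\ldots,k_3)=(1,6,24,32)$, $f_2=\lambda^2-\lambda-6$, and the eigenvalues are $6,3,-1,-3$. There are twelve lines $L$ as above. The vectors $v_L$ have disjoint supports, which cover the points at distance $2$ from $x$. Let $U$ be their span.

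For each $L$ we have $F_2Av_L=-v_L$ and $F_2A_2v_L=E^*_2u_2$. Let $L'=\{p',y',z'\}$ be one of the twelve lines. If $p$ and $p'$ lie on a common line through $x$, then $y',z'$ are within distance $2$ of $p$, so $u_2$ vanishes at $y',z'$. The remaining eight lines $L'$ are opposite to $L$. For these, taking nearest points is a bijection $L'\to L$ that matches points at distance $2$ and sends $p'$ to $p$. Hence $F_2A_2v_L$ is a sum of eight terms $\pm v_{L'}$.

So $E^*_2A_2E^*_2$ acts on $U$ as a Hermitean map that multiplies the square norm of $v_L$ by $8$. It therefore has a unit eigenvector $v\in U$ whose eigenvalue $\mu$ satisfies $\mu^2\leq8$. Since $Jv=0$ we have $F_2\M v=\C v$ and $F_1\M v=0$. Thus $\dim(\M;v)_1=3$ and $\dim(\M;v)_2=4$, so the inequalities for $j=1,2$ hold. On the other hand
\[
\rho=1-\frac{f_1}{6}+\mu\Bigl(\frac{f_2}{24}-\frac{f_3}{32}\Bigr)
\]
takes the nonzero values $(4+\mu)/8$, $7(4-\mu)/24$, $3(4+\mu)/8$ at $3,-1,-3$. By Lemma~\ref{l:roots} we get $\dim(\M;v)_0=1$, so the inequality for $j=0$ fails.
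\end{example}

\end{document}
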